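\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{natbib}
\usepackage[left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\E}{{\rm E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Falg}{\mathcal{F}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[A CLT for rolling quadratic variations]{A CLT for rolling quadratic variations\\
with a short proof and three counterexamples}
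\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the stable central limit theorem for rolling quadratic variations of Stoltenberg, Mykland and Zhang, and we correct its hypotheses. The proof applies It\^o's formula to a bounded exponential, and removes the three resulting terms with a single variance estimate. It uses no martingale central limit theorem and no structural assumption on the filtrations. When the semimartingales do not depend on $n$, we obtain the theorem as stated, under fewer assumptions. For general triangular arrays the statement in arXiv:1903.09873 is false. We show by example that it can fail through the drift, through the dependence on the driving noise, and through the jumps. We prove it for arrays under one further requirement for each of these, and none of the three requirements can be omitted.
\end{abstract}

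\maketitle

\section{Introduction}
Many estimators for high frequency data are sums of products of increments, taken over windows that roll across the observation period and overlap. \citet{mz2017} showed that such sums, formed from second differences of integrated parameters, recover the quadratic covariation of the underlying spot processes. The limit distribution of the error is the subject of the main result, Theorem~3.2, of \citet{smz}, hereafter SMZ. Our subject is the proof and the hypotheses of that theorem. All references to SMZ are to the arXiv version. We have not compared it with the journal version, and make no claim about the latter.

The simplest case shows what is involved. Let $W$ be a Wiener process, and average its realised variances over shifted grids of spacing $2h$. The error, divided by $h^{1/2}$, is an integral $\int H_s\,\dd W_s$, where $H_s$ is a normalised weighted increment of $W$ over $(s-2h,s)$. Given the past at time $s-2h$, both $H_s$ and $H_s^2-\E\,H_s^2$ have mean zero, so their time integrals have variance of order $h$. This fact accounts both for the asymptotic variance and for the independence of the limit from $W$. It also survives multiplication by any coefficient that is nearly known at time $s-2h$, and this is all that the general case requires.

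Our results are as follows. We do not prove the statement of SMZ for every triangular array that it admits, because that statement is false. The drift or the volatility of the $n$th process may react to the last window of noise, and its jumps may be large compared with $h^{1/2}$. Each of these can destroy the conclusion. We prove the theorem with these three effects excluded, with the same normalisation, asymptotic variance and mode of convergence, and with filtrations that may vary with $n$. For semimartingales that do not depend on $n$, the additional requirements hold automatically.

The only earlier proof known to us is that of SMZ. It first develops a general stable limit theorem for c\`adl\`ag martingales (their Appendix~B), and then checks its conditions for one pair of grids at a time (their Appendix~F). We keep only their first step, an integration by parts. The principle that stable convergence comes from vanishing time integrals of the integrand is due to \citet{rootzen1980}; see \citet{jacod1997} for the general theory. Closest to our argument are \citet[Theorem~2.2 and Lemma~2.4]{lr2013}, who treat a fixed Brownian semimartingale and multipliers that do not depend on $n$. The exponential we use is that of the proof of L\'evy's characterisation by \citet{kw1967}, and is related to the product method of \citet{mcleish1974}. Localisation, truncation of jumps and freezing of coefficients are standard, see \citet{jp2012}. What we add is the reduction of the variance, the drift and the stability to one lemma, together with the corrected hypotheses and the counterexamples.

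In Section~\ref{sec:setup} we write the error as a single stochastic integral and introduce the conditions. Section~\ref{sec:clt} contains the theorem, two corollaries and the counterexamples. Longer arguments are placed in the appendices, with the entire proof of the theorem in Appendices~\ref{app:lemma} and~\ref{app:proof}.

\section{The setup and the problem}\label{sec:setup}
We first define the statistic and its variance, and then describe the regularity that we ask of the coefficients.

\subsection{Setup and an integral representation}
For each $n$, let $\FF^n=(\Falg^n_t)_{0\le t\le T}$ be a filtration on $(\Omega,\Falg,P)$ satisfying the usual conditions, and let
\[
X^n_t=(\alpha^{(n)}_t,\beta^{(n)}_t)^\top=X^n_0+\int_0^t b^n_s\,\dd s+M^n_t,
\qquad \langle M^n,M^n\rangle_t=\int_0^t c^n_s\,\dd s .
\]
Here $b^n$ is progressively measurable, $M^n$ is a locally square integrable martingale starting at zero, and $c^n$ is a predictable, nonnegative definite $2\times2$ matrix. The compensator of the jump measure of $X^n$ is denoted by $\nu^n$. We often drop the index $n$.

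Let $\Delta_n=T/B_n$ and $t_i=i\Delta_n$, let $1\le K_n\le B_n/2$ be integers, and assume throughout that
\[
h=h_n=K_n\Delta_n\to0 .
\]
For $l=1,\ldots,2K$, cut $(0,T]$ at the points $t_j$ with $j\equiv l+K \pmod{2K}$. This gives a partition $\Pi_l$ into blocks $(p,q]$ of length at most $2h$. Write $t_{*,l}=t_{*,l}(s)$ for the left endpoint of the block that contains $s$. Let $f^l=f^{(l,n)}$ and $g^l=g^{(l,n)}$ be deterministic c\`adl\`ag functions bounded by $1$ in absolute value, and put $\alpha^l_t=\int_0^t f^l_{s-}\,\dd\alpha^{(n)}_s$ and $\beta^l_t=\int_0^t g^l_{s-}\,\dd\beta^{(n)}_s$. The error of the rolling quadratic covariation is
\begin{equation}\label{eq:Z}
Z_n(t)=\frac1{2K}\sum_{l=1}^{2K}\Big\{\sum_{(p,q]\in\Pi_l}
(\alpha^l_{q\wedge t}-\alpha^l_{p\wedge t})(\beta^l_{q\wedge t}-\beta^l_{p\wedge t})-[\alpha^l,\beta^l]_t\Big\},
\end{equation}
and the variance process of SMZ is
\begin{equation}\label{eq:kappa}
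\begin{split}
\kappa^{(n)}_s=\frac1{4K^3\Delta_n}\sum_{l,m=1}^{2K}\int_{t_{*,l}\vee t_{*,m}}^s
\big\{&f^l_uf^m_ug^l_sg^m_s\,c^{11}_uc^{22}_s+g^l_ug^m_uf^l_sf^m_s\,c^{22}_uc^{11}_s\\
&+2f^l_ug^m_ug^l_sf^m_s\,c^{12}_uc^{12}_s\big\}\,\dd u .
\end{split}
\end{equation}

All the grids and weights can be absorbed into the kernel
\[
k(s,u)=\frac1{2K}\sum_{l=1}^{2K}I\{t_{*,l}(s)<u<s\}
\begin{pmatrix}0&f^l_{s-}g^l_{u-}\\ g^l_{s-}f^l_{u-}&0\end{pmatrix}.
\]
Indeed, integration by parts on each block gives
\begin{equation}\label{eq:Y}
Y^n_t:=h^{-1/2}Z_n(t)=\int_0^t H_s\cdot\dd X_s,\qquad H_s=h^{-1/2}\int_0^T k(s,u)\,\dd X_u,
\end{equation}
where $H$ is adapted and left continuous. Multiplying out the matrices shows that, for almost all $s$,
\begin{equation}\label{eq:trace}
\kappa^{(n)}_s=\tr(c_s\Gamma_s)\ge0,\qquad \Gamma_s=h^{-1}\int_0^T k(s,u)\,c_u\,k(s,u)^\top\dd u .
\end{equation}
Beyond this, the proof uses only that \emph{$k$ is deterministic, has operator norm at most $1$, and vanishes unless $s-2h<u<s$.}

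\subsection{Conditions on the coefficients}
The first condition is the local boundedness assumed by SMZ.

\begin{condition}\label{cond:bounded}
For each $\eps>0$ there are a constant $C$ and $\FF^n$-stopping times $\tau_n\le T$ such that $\limsup_nP(\tau_n<T)\le\eps$, and $|b^n_s|+|c^n_s|\le C$ for $0<s\le\tau_n$.
\end{condition}

\begin{remark}
SMZ leave the initial incomplete block out of the inner sum in~\eqref{eq:Z}. This changes $Z_n$ by at most a multiple of the average over $l$ of $\sup_{t\le4h}|\alpha^l_t|\,\sup_{t\le4h}|\beta^l_t|$, which is $O_p(h)$ by Condition~\ref{cond:bounded} and Doob's inequality. It affects $\kappa^{(n)}$ only on $[0,4h]$. The two conventions therefore give the same limits.
\end{remark}

Below, `in measure' refers to $P\otimes\dd s$ on $\Omega\times[0,T]$. For $s<0$ we set $\Falg^n_s=\Falg^n_0$, and take all processes to be zero.

\begin{definition}{\sc (Foreseeable sequences).}
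A sequence of measurable processes $\phi^n$ is \emph{foreseeable} if there are measurable processes $\bar\phi^n$ such that $\bar\phi^n_s$ is $\Falg^n_{s-2h}$-measurable for each $s$, and $\phi^n-\bar\phi^n\to0$ in measure.
\end{definition}

Deterministic sequences are foreseeable. So is an adapted sequence for which $\phi^n_s-\phi^n_{s-2h}\to0$ in measure. This covers sequences that are locally continuous in mean square, uniformly in $n$. It also covers any single progressively measurable process on a fixed filtration, by the $L^1$-continuity of translations applied to the paths of $\arctan\phi$. Foreseeability is preserved under sums, and under products of sequences that are bounded in measure. It is also preserved under multiplication by $I\{s\le\tau_n\}$ for stopping times $\tau_n$, as one sees by using $\bar\phi^n_sI\{s-2h\le\tau_n\}$.

Finally, for a bounded real random variable $\zeta$, let $N^n_t=\E(\zeta\mid\Falg^n_t)$. By the Kunita--Watanabe inequality there is a predictable $\mathbb R^2$-valued process $\rho^{n,\zeta}$ with
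\begin{equation}\label{eq:rho}
\langle M^n,N^n\rangle_t=\int_0^t\rho^{n,\zeta}_s\,\dd s,\qquad
|\rho^{n,\zeta}_s|^2\,\dd s\le\tr(c^n_s)\,\dd\langle N^n,N^n\rangle_s .
\end{equation}
This process describes how $X^n$ depends on the underlying randomness.

\section{Central limit theory}\label{sec:clt}
We begin with the theorem and its relation to that of SMZ, and then show why the hypotheses had to be changed.

\subsection{The CLT for rolling quadratic variations}

\begin{theorem}\label{th:clt}{\sc (Stable CLT for rolling quadratic variations).}
Assume Condition~\ref{cond:bounded}, and suppose that
\begin{itemize}
\item[(i)] $c^n$ is foreseeable;
\item[(ii)] $\int_0^t\kappa^{(n)}_s\,\dd s\overset{p}\to\int_0^t\kappa_s\,\dd s$ for each $t\in[0,T]$, for some measurable process $\kappa$;
\item[(iii)] $b^n$ is foreseeable;
\item[(iv)] $\rho^{n,\zeta}$ is foreseeable for each bounded $\Falg$-measurable $\zeta$;
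\item[(v)] $\int_{|x|>Rh^{1/2}}|x|^2\,\nu^n([0,T]\times\dd x)\overset{p}\to0$ for some finite $R>0$.
\end{itemize}
Then $(K_n\Delta_n)^{-1/2}Z_n$ converges stably in law, in $\mathbb D[0,T]$, to the $\Falg$-conditional Gaussian martingale $\mathscr Z_t=\int_0^t\kappa_s^{1/2}\,\dd W'_s$. Here $W'$ is a Wiener process independent of $\Falg$, so that $\langle\mathscr Z,\mathscr Z\rangle_t=\int_0^t\kappa_s\,\dd s$.
\end{theorem}
\begin{proof}
This is given in Appendix~\ref{app:proof}.
\end{proof}

SMZ draw the same conclusion from Condition~\ref{cond:bounded} with square integrable $M^n$, assumption~(ii), and four further assumptions. The first is tightness of $\alpha^{(n)}$ and $\beta^{(n)}$. The second is local continuity in mean square of $c^n$, which their proof uses uniformly in $n$, and which then implies~(i). The third is the Lindeberg condition
\begin{equation}\label{eq:lindeberg}
\int_{|x|>\eps}|x|^2\,\nu^n([0,T]\times\dd x)\overset{p}\to0\quad\text{for each }\eps>0,
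\end{equation}
which they state, equivalently, for each coordinate. The fourth is a pair of conditions on the filtrations, satisfied whenever all the $\FF^n$ equal one filtration generated by Wiener processes and a Poisson random measure with intensity $\dd s\,\dd y$.

Thus we drop tightness and the conditions on the filtrations, and we weaken the continuity of $c^n$. We add (iii) and~(iv), and we lower the threshold in~\eqref{eq:lindeberg} to the scale $h^{1/2}$. These changes cost nothing when only the grids and the weights vary with $n$.

\begin{corollary}\label{cor:fixed}{\sc (Fixed semimartingales).}
Suppose that $X^n$ and $\FF^n$ do not depend on $n$. Then Condition~\ref{cond:bounded}, {\rm(ii)} and~\eqref{eq:lindeberg} imply the conclusion of Theorem~\ref{th:clt}. In particular, Theorem~3.2 of SMZ holds as stated in this case.
\end{corollary}
\begin{proof}
The processes $b$, $c$ and $\rho^\zeta$ do not depend on $n$, and so are foreseeable. Since $\nu$ does not depend on $n$ either, \eqref{eq:lindeberg} forces $\nu=0$, which gives~(v).
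\end{proof}

For arrays on a fixed filtration, (iv) can be read off from the volatility coefficient.

\begin{corollary}\label{cor:array}{\sc (Arrays on one filtration).}
Assume Condition~\ref{cond:bounded} and~\eqref{eq:lindeberg}, and let $\FF^n$ be the same for all $n$. Suppose that the continuous martingale part of $X^n$ is $\int\sigma^n\,\dd S$, where $S$ is a fixed continuous local martingale in $\mathbb R^d$ with absolutely continuous brackets. If the predictable matrices $\sigma^n$ are bounded in measure and foreseeable, then {\rm(iv)} holds.
\end{corollary}
\begin{proof}
The martingale $N$ does not depend on $n$. The continuous part of $M^n$ contributes $\sigma^n_s\,\dd\langle S,N\rangle_s/\dd s$ to $\rho^{n,\zeta}_s$, and this is foreseeable. The rest of $\langle M^n,N\rangle$ is the compensator of $\sum_s\Delta M^n_s\Delta N_s$, and it suffices to show that its density tends to zero in measure. We may stop $M^n$ at $\tau_n$. The $L^1(P\otimes\dd s)$-norm of the density is then at most $\E\sum_s|\Delta M^n_s||\Delta N_s|$. Split this sum according to whether $|\Delta M^n_s|>\eps$ and whether $|\Delta N_s|>\delta$. By the Cauchy--Schwarz inequality it is at most
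\[
\frac\eps\delta\,\E[N,N]_T
+C\Big(\E\int_{|x|>\eps}|x|^2\nu^n([0,\tau_n]\times\dd x)\Big)^{1/2}
+C\Big(\E\sum_s(\Delta N_s)^2I\{|\Delta N_s|\le\delta\}\Big)^{1/2}.
\]
The integral in the middle is bounded and tends to zero in probability. Let $n\to\infty$, then $\eps\to0$, and then $\delta\to0$.
\end{proof}

For instance, let $\alpha$ be a fixed continuous It\^o process, and let $\beta^{(n)}$ be $n^{-1/2}$ times a compensated counting process on the same filtration, as in the volatility-intensity problem of SMZ. Under Condition~\ref{cond:bounded}, assumptions (iii) and~(iv) then hold, and so does~(v) if $nh_n$ is bounded away from zero.

\subsection{Why the hypotheses must be changed}\label{sec:examples}
Take $T=1$ and $f^l=g^l=1$. Let $1/h_n$ be integers, and let $K_n\to\infty$. For all $n$, use the filtration generated by a Wiener process $W$ and an independent Poisson random measure on $[0,1]\times\mathbb R$ with Lebesgue intensity. For a process $V$, put
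\[
e_s(V)=\sign(V_{jh}-V_{(j-1)h})\quad\text{for }jh<s\le(j+1)h,\ j\ge1,
\]
and $e_s(V)=1$ for $s\le h$. Each example below satisfies all the assumptions of SMZ, and all but one of (i)--(v). In each of them the conclusion fails. The claims are verified in Appendix~\ref{app:examples}.

\begin{example}\label{ex:drift}{\sc (The drift).}
Let $\alpha^{(n)}=W$ and $\beta^{(n)}_t=\int_0^te_s(W)\,\dd s$. Then $\kappa^{(n)}=0$, so the asserted limit is zero. But $Y^n_1$ is bounded in $L^2$, and $\E\,Y^n_1\to(2\pi)^{-1/2}$. Hence (iii) cannot be omitted.
\end{example}

\begin{example}\label{ex:sign}{\sc (The driving noise).}
Let $\alpha^{(n)}=\beta^{(n)}=V^n$, where $V^n_t=\int_0^te_s(V^n)\,\dd W_s$. This relative of Tanaka's equation is solved recursively, one interval of length $h$ at a time. Each $V^n$ is a Wiener process, and $\kappa=8/3$. The asserted stable convergence would give $\E\,W_1Y^n_1\to0$, whereas $\E\,W_1Y^n_1\to(2/\pi)^{1/2}$. Hence (iv) cannot be omitted, even for continuous martingales with constant $c^n$.
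\end{example}

\begin{example}\label{ex:jumps}{\sc (The jumps).}
Let $a_n\to0$ with $a_n/h_n^{1/2}\to\infty$. Let $\alpha^{(n)}=\beta^{(n)}=V^n$ be piecewise constant, with jumps $\pm a_n$ of equal probability. The jumps occur at rate $a_n^{-2}$, except that none occurs during the $2h$ time units after a jump. Then $\kappa=8/3$, but $Z_n$ is identically zero. Hence $Rh^{1/2}$ in~(v) cannot be replaced by any threshold of larger order.
\end{example}

\begin{remark}
The examples correspond to three places in Appendix~F of SMZ. The argument there is restricted to martingales from the outset. In the check of asymptotic orthogonality, an increment over an interval of length $\delta$ is bounded in $L^2$ by a multiple of $\delta$, where the correct order is $\delta^{1/2}$. In the check of the Lindeberg condition, a bound $O_p(h^{1/2})$ that holds at each fixed time is used for the supremum over time.
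\end{remark}

\section{Conclusion}
The limit theory of rolling quadratic variations rests on the fact that the integrand in~\eqref{eq:Y} has memory of length $2h$. With It\^o's formula, this gives the central limit theorem of SMZ for fixed semimartingales, and for arrays with foreseeable coefficients and jumps on the scale $h^{1/2}$ or below. For unrestricted arrays the theorem fails. Our conditions are sufficient and cannot be dropped, but we do not claim that they are necessary for each individual array. Remark~\ref{rem:exact} gives an exact replacement for (iii) and~(iv) when the coefficients are bounded.

\appendix

\section{Notation and cited results}\label{app:notation}
We write $\norm{\phi}_p=(\E\int_0^T|\phi_s|^p\,\dd s)^{1/p}$, and $C$ for constants that do not depend on $n$. Stable convergence of $Y^n$ to $\mathscr Z$ means that $\E\,\eta F(Y^n)\to\E\,\eta F(\mathscr Z)$ for all bounded $\Falg$-measurable $\eta$ and all bounded continuous $F$ on $\mathbb D[0,T]$. Apart from basic stochastic calculus, for which see \citet{js2003}, we use two results.

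\begin{itemize}
\item[(a)] \emph{Bernstein's inequality} \citep[Lemma~2.1]{vdg1995}. Let $U$ be a locally square integrable martingale with $U_0=0$, $|\Delta U|\le a$ and $\langle U,U\rangle_T\le v$, for constants $a$ and $v$. Then $P(|U_T|\ge x)\le2\exp\{-x^2/(2v+2ax)\}$ for $x>0$.
\item[(b)] \emph{Aldous' criterion} (\citealp{aldous1978}; \citealp[Theorem~VI.4.5]{js2003}). Adapted c\`adl\`ag processes $U^n$ form a tight sequence if $\sup_t|U^n_t|$ is bounded in probability, and $U^n_{\theta'_n}-U^n_{\theta_n}\overset{p}\to0$ for all constants $\delta_n\to0$ and all stopping times $\theta_n\le\theta_n'\le(\theta_n+\delta_n)\wedge T$.
\end{itemize}

\section{An averaging lemma}\label{app:lemma}

\begin{lemma}\label{lem:avg}
Let $\xi^n$ and $\phi^n$ be complex valued measurable processes such that $\norm{\xi^n}_4+\norm{\phi^n}_2\le C$. Suppose that $\xi^n$ is adapted with $\E(\xi^n_s\mid\Falg^n_{s-2h})=0$ for all $s$, and that $\phi^n$ is foreseeable. Then $\E\,|\int_0^T\xi^n_s\phi^n_s\,\dd s|\to0$.
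\end{lemma}
\begin{proof}
Let $\pi_A$ be the projection onto the disc of radius $A$, and put $\psi_s=\xi_s\,\pi_A(\bar\phi_s)$. Then $\psi$ is adapted and $\E(\psi_s\mid\Falg^n_{s-2h})=0$. So $\psi_s$ and $\psi_u$ are orthogonal in $L^2(P)$ when $|s-u|\ge2h$, and
\[
\E\,\Big|\int_0^T\psi_s\,\dd s\Big|^2\le\iint_{|s-u|<2h}\E\,|\psi_s\psi_u|\,\dd s\,\dd u\le4hA^2\norm{\xi}_2^2\to0 .
\]
By H\"older's inequality,
\[
\norm{\xi\phi-\psi}_1\le\norm{\xi}_4\big\{\norm{\phi-\pi_A(\phi)}_{4/3}+\norm{\pi_A(\phi)-\pi_A(\bar\phi)}_{4/3}\big\}.
\]
The first term in braces is at most $A^{-1/2}\norm{\phi}_2^{3/2}$, and the second tends to zero by bounded convergence. Let $n\to\infty$, and then $A\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{th:clt}}\label{app:proof}
In Steps 1--3 we assume that $|b|+|c|\le C$ on all of $(0,T]$, and we do not use~(ii). We show that $Y^n$ is tight, and that
\begin{equation}\label{eq:goal}
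\E\,\zeta\exp\Big(\ii\int_0^Tz_s\,\dd Y^n_s+\frac12\int_0^Tz_s^2\kappa^{(n)}_s\,\dd s\Big)\to\E\,\zeta
\end{equation}
for every bounded real $\zeta$ and every real, deterministic, left continuous step function $z$. By~\eqref{eq:trace}, the exponential is bounded uniformly in $n$. Step~4 deduces the theorem.

\medskip\noindent{\sc Step 1: Truncation.}
Let $M''$ be the compensated sum of the jumps of $M$ that exceed $Rh^{1/2}$ in norm, and let $M'=M-M''$. The compensator is continuous because $\langle M,M\rangle$ is. Hence $|\Delta M'|\le Rh^{1/2}$, and $M'$ is orthogonal to $M''$. Their bracket densities are nonnegative definite and satisfy $c'+c''=c$. The integral in~(v) equals $\int_0^T\tr(c''_s)\,\dd s$, so bounded convergence gives $\norm{c''}_p\to0$ for all finite $p$. In particular, $c'$ is foreseeable. Put
\[
G_s=h^{-1/2}\int_0^Tk(s,u)\,\dd M'_u,\qquad
\Gamma'_s=h^{-1}\int_0^Tk(s,u)\,c'_u\,k(s,u)^\top\dd u,\qquad
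Q_s=G_sG_s^\top-\Gamma'_s .
\]
Like $H$, the process $G$ is predictable. For fixed $s$, the variable $G_s$ is the terminal value of a martingale that vanishes up to time $s-2h$, has jumps bounded by $R$, and has terminal bracket $\Gamma'_s$, with $|\Gamma'_s|\le C$. The martingale property and Bernstein's inequality therefore give
\begin{equation}\label{eq:centred}
\E(G_s\mid\Falg^n_{s-2h})=0,\qquad\E(Q_s\mid\Falg^n_{s-2h})=0,\qquad\E\,|G_s|^8+\E\,|Q_s|^4\le C .
\end{equation}

Now let $Y'_t=\int_0^tG_s\cdot(\dd M'_s+b_s\,\dd s)$ and $\kappa'_s=\tr(c'_s\Gamma'_s)$. We have $H_s-G_s=h^{-1/2}\int k(s,u)(b_u\,\dd u+\dd M''_u)$. By the It\^o isometry and Fubini's theorem,
\[
\norm{H-G}_2^2\le C(h+\norm{c''}_1)\to0,\qquad\norm{\kappa^{(n)}-\kappa'}_1\le C\norm{c''}_1\to0 .
\]
Since $Y^n-Y'=\int(H-G)\cdot\dd X+\int G\cdot\dd M''$, Doob's inequality gives
\[
\E\sup_t|Y^n_t-Y'_t|^2\le C\big(\norm{H-G}_2^2+\norm{G}_4^2\norm{c''}_2\big)\to0 .
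\]
It thus suffices to prove tightness and~\eqref{eq:goal} with $Y'$ and $\kappa'$ in place of $Y^n$ and $\kappa^{(n)}$.

\medskip\noindent{\sc Step 2: Tightness.}
By Doob's inequality, $\E\sup_t|Y'_t|^2\le C$. For stopping times $\theta\le\theta'\le(\theta+\delta)\wedge T$,
\[
\E\,|Y'_{\theta'}-Y'_\theta|^2\le C\,\E\int_\theta^{\theta'}|G_s|^2\,\dd s\le C\delta^{1/2}\norm{G}_4^2 .
\]
So Aldous' criterion applies.

\medskip\noindent{\sc Step 3: It\^o's formula.}
Put
\[
U_t=\int_0^tz_s\,\dd Y'_s,\qquad L_t=\exp\Big(\ii U_t+\frac12\int_0^tz_s^2\kappa'_s\,\dd s\Big).
\]
The process $L$ is bounded uniformly in $n$. It is foreseeable, since $\E\,|U_s-U_{s-2h}|^2\le Ch$ by~\eqref{eq:centred}. Let $D_t=[U,U]_t-\int_0^tz_s^2\,G_s^\top c'_sG_s\,\dd s$. This is a local martingale of finite variation, with jumps $(\Delta U)^2$. Since $G^\top c'G-\kappa'=\tr(c'Q)$, It\^o's formula reads
\begin{equation}\label{eq:ito}
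L_T-1=\ii\int_0^TL_{s-}z_s\,G_s\cdot(\dd M_s+b_s\,\dd s)-\frac12\int_0^TL_sz_s^2\tr(c'_sQ_s)\,\dd s+r_n,
\end{equation}
where
\begin{align*}
r_n={}&-\ii\int_0^TL_{s-}z_s\,G_s\cdot\dd M''_s-\frac12\int_0^TL_{s-}\,\dd D_s\\
&+\sum_{s\le T}L_{s-}\big\{e^{\ii\Delta U_s}-1-\ii\Delta U_s+\tfrac12(\Delta U_s)^2\big\}.
\end{align*}
For $p=3,4$, the bound on the jumps of $M'$ gives
\[
\E\sum_s|\Delta U_s|^p\le Ch^{(p-2)/2}\,\E\sum_s|G_s|^p|\Delta M'_s|^2\le Ch^{(p-2)/2}\norm{G}_p^p .
\]
The first two terms of $r_n$ thus have second moments at most $C\norm{G}_4^2\norm{c''}_2$ and $C\,\E\sum(\Delta U_s)^4\le Ch$. The third has absolute mean at most $C\,\E\sum|\Delta U_s|^3\le Ch^{1/2}$. Hence $\E\,|r_n|\to0$.

Multiply~\eqref{eq:ito} by $\zeta$ and take expectations. Against the integral with respect to $M$ we may replace $\zeta$ by $N^n_T$, and then use~\eqref{eq:rho}. With $\rho=\rho^{n,\zeta}$, this gives
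\begin{equation}\label{eq:three}
\begin{split}
\E\,\zeta L_T-\E\,\zeta={}&\ii\,\E\int_0^TL_sz_s\,G_s\cdot\rho_s\,\dd s+\ii\,\E\,\zeta\int_0^TL_sz_s\,G_s\cdot b_s\,\dd s\\
&-\frac12\,\E\,\zeta\int_0^TL_sz_s^2\tr(c'_sQ_s)\,\dd s+o(1).
\end{split}
\end{equation}
Also by~\eqref{eq:rho}, $\norm{\rho}_2^2\le C\,\E\,\zeta^2$. The sequences $Lz\rho$, $Lzb$ and $Lz^2c'$ are therefore bounded in $\norm{\cdot}_2$, and they are foreseeable by (iv), (iii) and~(i). In view of~\eqref{eq:centred}, Lemma~\ref{lem:avg} applies coordinatewise to
\[
(\xi,\phi)=(G,Lz\rho),\qquad(G,Lzb),\qquad(Q,Lz^2c').
\]
All three terms in~\eqref{eq:three} tend to zero, which proves~\eqref{eq:goal}.

\medskip\noindent{\sc Step 4: Localisation.}
Fix $\eps>0$, and stop $X^n$ at the time $\tau_n$ of Condition~\ref{cond:bounded}. This stops $Y^n$, and multiplies $b$, $c$, $\rho$ and $\kappa^{(n)}$ by $I\{s\le\tau_n\}$. Assumptions (i) and (iii)--(v) are preserved, so Steps 1--3 apply to the stopped array. Since $\eps$ is arbitrary, $Y^n$ is tight.

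Let $v_n=\frac12\int_0^{\tau_n}z_s^2\kappa^{(n)}_s\,\dd s\le C$ and $v=\frac12\int_0^Tz_s^2\kappa_s\,\dd s\ge0$. For a real random variable $\eta$ with $|\eta|\le1$, take $\zeta=\eta e^{-v}$ in~\eqref{eq:goal}. Then
\[
\E\,\eta\exp\Big(\ii\int_0^{\tau_n}z_s\,\dd Y^n_s+v_n-v\Big)\to\E\,\eta e^{-v}.
\]
By~(ii) and $\kappa^{(n)}\ge0$, we have $v_n\le v+o_p(1)$, with equality on $\{\tau_n=T\}$. The exponential on the left is uniformly bounded, and so it differs from $\exp(\ii\int_0^Tz_s\,\dd Y^n_s)$ by at most $2I\{\tau_n<T\}$ plus a bounded $o_p(1)$ term. The difference has absolute mean at most $2\eps+o(1)$. Letting $\eps\to0$, we obtain
\[
\E\,\eta\exp\Big(\ii\int_0^Tz_s\,\dd Y^n_s\Big)\to\E\,\eta e^{-v}=\E\,\eta\exp\Big(\ii\int_0^Tz_s\,\dd\mathscr Z_s\Big).
\]
Thus the finite dimensional distributions of $Y^n$ converge to those of $\mathscr Z$ under every probability measure with a bounded density with respect to $P$. Tightness holds under each such measure, and stable convergence follows. \qed

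\begin{remark}\label{rem:exact}
Assumptions (iii) and~(iv) were used only for the first two terms in~\eqref{eq:three}. Suppose that $b^n$ and $c^n$ are uniformly bounded, and that (i), (ii) and~(v) hold. The conclusion of the theorem is then equivalent to~\eqref{eq:goal}, and so it holds if and only if
\[
\E\int_0^TL_sz_s\,G_s\cdot(\rho^{n,\zeta}_s+\zeta b^n_s)\,\dd s\to0\quad\text{for all $z$ and $\zeta$.}
\]
\end{remark}

\section{Proof of the claims in Examples~\ref{ex:drift}--\ref{ex:jumps}}\label{app:examples}
In all three examples $b^n$ and $c^n$ are uniformly bounded. Hence $X^n$ is tight by Aldous' criterion, and $Y^n_1$ is bounded in $L^2$ by~\eqref{eq:Y}. Both off-diagonal entries of $k(s,u)$ equal the proportion $w(s,u)$ of partitions that have no cut point in $[u,s)$. Each interior $t_j$ is a cut point of exactly one partition, and the partitions take their turns cyclically. So, for $0<u<s$,
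\[
w(s,u)=\Big(1-\frac{\#\{j:u\le t_j<s\}}{2K}\Big)^+=\Big(1-\frac{s-u}{2h}\Big)^++O(1/K).
\]
It follows that $h^{-1}\int w(s,u)^2\,\dd u\to2/3$ boundedly, for $s>0$. When $\alpha^{(n)}=\beta^{(n)}$ has bracket density $\chi$, formula~\eqref{eq:trace} becomes
\begin{equation}\label{eq:kex}
\kappa^{(n)}_s=4\chi_s\,h^{-1}\int w(s,u)^2\chi_u\,\dd u .
\end{equation}

The first two examples rest on one calculation. Let $V$ be a Wiener process, and put $J_s(V)=h^{-1/2}\int w(s,u)\,\dd V_u$. For $jh<s\le(j+1)h$ with $j\ge1$, Gaussian regression on $V_{jh}-V_{(j-1)h}$ gives
\[
\E\,J_s(V)e_s(V)=(2/\pi)^{1/2}\,h^{-1}\int_{(j-1)h}^{jh}w(s,u)\,\dd u .
\]
The average of $w$ over this square of pairs $(s,u)$ is $1/2+O(1/K)$. Therefore
\begin{equation}\label{eq:corr}
\E\int_0^1J_s(V)e_s(V)\,\dd s\to(2\pi)^{-1/2}.
\end{equation}

In Example~\ref{ex:drift} there are no jumps, $M^n=(W,0)^\top$ does not depend on $n$, and $c^n$ is constant. So (i), (iv) and~(v) hold, and~\eqref{eq:kappa} gives $\kappa^{(n)}=0$. By~\eqref{eq:Y}, $Y^n_1$ is the sum of a centred integral with respect to $W$ and of $\int_0^1J_s(W)e_s(W)\,\dd s$. Now~\eqref{eq:corr} gives the limit of $\E\,Y^n_1$. Being bounded in $L^2$, the sequence $Y^n_1$ cannot tend to zero in law.

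In Example~\ref{ex:sign}, $V^n$ is a Wiener process by L\'evy's theorem. So $c^n$ is constant, there is no drift, there are no jumps, and~\eqref{eq:kex} gives $\kappa=8/3$. Since $Y^n_1=2\int_0^1J_s(V^n)e_s(V^n)\,\dd W_s$, the It\^o isometry and~\eqref{eq:corr} give $\E\,W_1Y^n_1\to(2/\pi)^{1/2}$. The variables $W_1Y^n_1$ are bounded in $L^{3/2}$, hence uniformly integrable. Stable convergence to $\mathscr Z$ would therefore imply $\E\,W_1Y^n_1\to\E\,W_1\mathscr Z_1=0$.

For Example~\ref{ex:jumps}, let $\chi_s$ be the indicator that $V^n$ has no jump in $[s-2h,s)$. At each atom $(s,y)$ of the Poisson measure with $|y|\le1/(2a_n^2)$, let $V^n$ jump by $a_n\chi_s\sign(y)$. By symmetry, $V^n$ is a martingale, and its bracket density is $\chi$. Counting atoms gives
\[
P(\chi_s=0)\le2h_n/a_n^2\to0,\qquad\E\,(\chi_t-\chi_s)^2\le2\min(|t-s|,2h_n)/a_n^2 .
\]
The first bound and~\eqref{eq:kex} give (ii) with $\kappa=8/3$. The second gives continuity in mean square, uniformly in $n$. There is no drift, and the jumps of $X^n$ have norm less than $2a_n$, so the Lindeberg integral vanishes at the threshold $2a_n$. In particular~\eqref{eq:lindeberg} holds, and (iv) follows from Corollary~\ref{cor:array} with $\sigma^n=0$. Finally, no block contains more than one jump. Each squared increment in~\eqref{eq:Z} thus equals the corresponding increment of $[V^n,V^n]$, and $Z_n=0$. \qed

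\end{document}
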